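\documentclass[aps,12pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\cal D}}
\newcommand{\Hc}{{\cal H}}

\begin{document}

\title{The Growth and Freezing of Nonlinear Gravitational Wave Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf
A burst of gravitational waves leaves free test masses displaced, because the energy in the waves gravitates. It has been argued that this nonlinear memory fades as the inverse of the time since the burst. We show that the fading term carries no curvature, and we compute the strain that the masses do record. The result is first order in the radiated energy and exact in distance and time. It holds for every multipole $\ell\ge2$ of the burst, in any spatially flat universe of dust and a cosmological constant $\Lambda\ge0$. In Minkowski space the memory grows by the factor $1+\frac12(\ell-1)(\ell+2)(t-r)/r$. In de Sitter space it freezes, and never loses more than $5.1\%$ of its initial value. In an Einstein--de Sitter universe it ultimately grows like the scale factor. Echoes exist only in the presence of matter, and for $\Lambda>0$ we bound them uniformly in time. For a merger at redshift $0.2$ in $\Lambda$CDM with $\Omega_m=0.3$, the quadrupole memory ends up more than $3.4$ times its value on arrival.
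}

\bigskip
\noindent{\bf Background.}
Memory was first found in linearized gravity \cite{ZP}. Its nonlinear counterpart \cite{Christodoulou,BD} can be computed by treating the primary waves as a flux of null matter \cite{WW,Thorne,BG}. Most calculations stop just after the burst has passed. Caldwell \cite{Caldwell} asked what happens later, when the time $t$ since emission is a sizable multiple $s=t/r$ of the distance to the source. For a quadrupolar burst in Minkowski space he obtained, in closed form, the ratio $P$ of the memory to its initial value, which he named the persistence. It falls as $96/[7(17+\cos^2\theta)s]$, and he attributed the decline to echoes.

Several earlier results bear on this question. Tolish and Wald \cite{TW14} found the retarded field of an emitted null particle and its curvature at order $1/r$. At that order test masses acquire no lasting velocity \cite{Garfinkle}, but velocity kicks are known at order $1/r^2$ \cite{LS,GN}. In an expanding universe, the memory on the light cone is known \cite{BGYau,TW16,BGYunes}, and so is the existence of tails \cite{Chu}. Jokela, Kajantie and Sarkkinen \cite{JKS} computed the tail of the nonlinear memory in $\Lambda$CDM numerically, keeping the tensor sector and projecting it algebraically. The interior of the light cone is also the subject of the recent Ref.~\cite{BGJK}, with which we have not made a detailed comparison. Comp\`ere and Hoque \cite{CH} give a gauge-invariant theory of localized cosmological sources, and list nonlinear memory as a possible future application.

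For a source at a gigaparsec, $s-1\sim1$ means billions of years. A kick of order $1/r^2$ then matters as much as the memory itself, as do the expansion and the response of the cosmic matter. Here we include all three. Our main results are the exact persistence, Eq.~(\ref{main}), and its consequences, Eqs.~(\ref{dS}), (\ref{bound}) and (\ref{EdS}).\\

\noindent{\bf Memory.}
Set $c=1$ and take a spatially flat background with scale factor $a(\eta)$, dust density $\rho\ge0$ and $\Lambda\ge0$. Primes on functions of time denote derivatives in conformal time $\eta$. We write $\Hc=a'/a=aH\ge0$ and
\begin{equation}
\lambda\equiv2\pi G\rho a^2=\tfrac12(\Hc^2-\Hc'),\qquad \lambda a={\rm const},\qquad (1/a)''=2\lambda/a .
\label{lambda}
\end{equation}
Minkowski space is the case $a\equiv1$.

A comoving source at the origin emits energy $\epsilon(\hat n)$ per solid angle at time $\eta_e$. Let $\Delta=\eta-\eta_e$ and $u=\Delta-r$. The stress-energy of the primary waves is
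\begin{equation}
\tau_{\mu\nu}=\frac{a_e\,\epsilon(\hat n)}{a^2r^2}\,\delta(u)\,k_\mu k_\nu,\qquad k_\mu=(-1,\hat n).
\label{source}
\end{equation}
This is the model of Ref.~\cite{Caldwell}, with the redshift included. We work to first order in $\tau_{\mu\nu}$, so a burst of finite duration follows by superposition.

The monopole and dipole of $\epsilon$ are balanced by the mass loss and recoil of the source, and produce no shear transverse to the line of sight. Any ordinary memory of the remnant is a separate, additive effect. Each higher multipole carries no net four-momentum and is conserved on its own. We therefore take $\epsilon=\epsilon_\ell Y(\hat n)$, with $Y$ a spherical harmonic of degree $\ell\ge2$, and define
\begin{equation}
L=\ell(\ell+1),\qquad \alpha=\frac{32\pi G\epsilon_\ell}{L(L-2)},\qquad Y_{AB}=\left(D_AD_B+\tfrac12L\,\delta_{AB}\right)Y .
\end{equation}
Here $D_A$ is the derivative on the unit sphere, in an orthonormal frame.

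The detector consists of neighboring free masses that are comoving until the burst arrives. Coordinates attached to such masses are synchronous,
\begin{equation}
ds^2=a^2\left[-d\eta^2+(\delta_{ij}+e_{ij})\,dx^idx^j\right],\qquad e_{ij}=0\quad\text{for }u<0 .
\end{equation}
The condition at $u<0$ removes the residual gauge freedom in $e_{ij}$. Two masses separated along a unit vector $m^i$ have their proper distance changed by the fraction $\frac12e_{ij}m^im^j$, relative to the Hubble flow. Thus $e_{ij}$ is the measured strain.

A subscript $o$ will denote the arrival of the burst at the detector, $\eta_o=\eta_e+r$. We normalize $a_o=1$, so that $a_e=1/(1+z)$ and $r=d_L/(1+z)$. The persistence $P_\ell$ is defined by the trace-free part of the strain transverse to the line of sight:
\begin{equation}
e^{TF}_{AB}=\frac{\alpha}{r}\,P_\ell(\eta)\,Y_{AB}\qquad(u>0).
\label{defP}
\end{equation}
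The standard memory corresponds to $P_\ell=1$.\\

\noindent{\bf Short-term memory.}
We begin with times short compared with the Hubble time, though not necessarily short compared with $r$. With $a=1$ and $\eta_e=0$, the retarded solution in Lorenz gauge is \cite{TW14}
\begin{equation}
h_{\mu\nu}=4G\,\Theta(u)\int d\hat n'\,\epsilon(\hat n')\,\frac{k'_\mu k'_\nu}{t-\vec x\cdot\hat n'},\qquad k'_\mu=(-1,\hat n').
\label{lorenz}
\end{equation}
The decaying waveform of Ref.~\cite{Caldwell} is the algebraic transverse, traceless projection of $h_{ij}$. That projection gives the strain when spatial derivatives may be replaced by $-n_i\partial_t$, which fails for $u\sim r$. (See Ref.~\cite{AB} on the different meanings of ``transverse, traceless.'') In fact,
\begin{equation}
h_{\mu\nu}=\Theta(u)\,\partial_\mu\partial_\nu\Psi,\qquad
\Psi=4G\int d\hat n'\,\epsilon(\hat n')\,(t-\vec x\cdot\hat n')\ln(t-\vec x\cdot\hat n').
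\end{equation}
Inside the light cone the field is pure gauge, and it exerts no tidal force.

Subtracting the gauge term $\partial_{(\mu}[\Theta\,\partial_{\nu)}\Psi]$ leaves $\tilde h_{\mu\nu}=\delta(u)\,k_{(\mu}\partial_{\nu)}\Psi$. To evaluate it we use two integrals of the Legendre polynomial $p_\ell$,
\begin{equation}
\int_{-1}^1p_\ell(x)\ln(1-x)\,dx=-\frac2L,\qquad
\int_{-1}^1p_\ell(x)(1-x)\ln(1-x)\,dx=\frac4{L(L-2)} .
\end{equation}
On the cone they give $\Psi=\alpha rY$ and $\partial_t\Psi=-\frac12(L-2)\alpha Y$. Hence
\begin{equation}
\tilde h_{00}=\tfrac12(L-2)\,\alpha Y\delta(u),\qquad \tilde h_{0A}=-\tfrac12\alpha\,D_AY\,\delta(u),\qquad \tilde h_{AB}=0 .
\end{equation}
The equation of geodesic deviation is
\[
\partial_t^2e_{ij}=-2R_{0i0j}=\partial_t^2\tilde h_{ij}+\partial_i\partial_j\tilde h_{00}-2\partial_t\partial_{(i}\tilde h_{j)0}.
\]
Its transverse, trace-free part has no further terms in $1/r$:
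\begin{equation}
\partial_t^2e^{TF}_{AB}=\frac\alpha r\left[\delta'(u)+\frac{L-2}{2r}\,\delta(u)\right]Y_{AB}.
\end{equation}
The first term is the usual displacement and the second is a velocity kick. Integrating twice,
\begin{equation}
P_\ell=1+\tfrac12(\ell-1)(\ell+2)(s-1).
\label{flat}
\end{equation}
Every multipole grows.

For a circular binary with quadrupolar emission and radiated energy $E$, the flux is proportional to $1+6\cos^2\theta+\cos^4\theta$. Thus $\epsilon=\frac E{4\pi}(1+\frac{10}7p_2+\frac1{14}p_4)$, and the two amplitudes $\alpha$ are $10GE/21$ and $GE/630$. Eq.~(\ref{defP}) becomes
\begin{equation}
e_+\equiv\tfrac12(e_{\theta\theta}-e_{\phi\phi})=\frac{GE}{168\,r}\sin^2\theta\left[120P_2+(7\cos^2\theta-1)P_4\right].
\end{equation}
In flat space this is
\begin{equation}
e_+=\frac{GE}{24\,r}\sin^2\theta\left[17+\cos^2\theta+(33+9\cos^2\theta)(s-1)\right].
\label{binary}
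\end{equation}
At $s=1$ it is the familiar memory \cite{Favata,Caldwell}. For $s>1$ it replaces the main formula of Ref.~\cite{Caldwell}. Seen edge-on, the persistence is $1+\frac{33}{17}(s-1)$ rather than about $0.8/s$. Masses released at relative rest after the burst has passed feel only the field of the remnant, so they cannot recover the memory.\\

\noindent{\bf Long-term memory.}
Now restore the expansion and the dust. The dust is geodesic, so it remains at rest in our coordinates. Define $\D=a^{-2}\partial_\eta a^2\partial_\eta$, and let $\D^{-1}$ be its retarded inverse. The trace-free spatial Einstein equation and the momentum constraint are
\begin{equation}
\tfrac12\D e_{ij}+R_{ij}[e]=8\pi G\tau_{ij}\pmod{\delta_{ij}},\qquad
\partial_je'_{ij}-\partial_ie'_{jj}=16\pi G\tau_{0i},
\label{einstein}
\end{equation}
where $R_{ij}[e]=\partial_k\partial_{(i}e_{j)k}-\frac12\nabla^2e_{ij}-\frac12\partial_i\partial_je_{kk}$.

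The source has even parity. For $\ell\ge2$ the strain can therefore be written uniquely in terms of four functions of $(\eta,r)$:
\begin{equation}
e_{ij}=2\partial_i\partial_j(wY)+2\partial_{(i}\!\left(n_{j)}\xi Y\right)+2\zeta Y\delta_{ij}+\psi Y x_ix_j .
\label{decomp}
\end{equation}
The variable $\chi\equiv r^2\psi$ is the Regge--Wheeler-type master variable used for dust cosmologies in Ref.~\cite{CCF}. Only $w$ contributes to $e^{TF}_{AB}=2wY_{AB}/r^2$, so $P_\ell=2w/(\alpha r)$.

The first two terms of Eq.~(\ref{decomp}) drop out of $R_{ij}$, and the others give
\begin{equation}
R_{ij}=-\partial_i\partial_j\!\left[(\zeta+\tfrac12\chi)Y\right]+\partial_{(i}\!\left(n_{j)}Y\partial_r\chi\right)-\tfrac12x_ix_j\nabla^2(\psi Y)\pmod{\delta_{ij}} .
\end{equation}
This has the same form as Eq.~(\ref{decomp}), so the first of Eqs.~(\ref{einstein}) separates:
\begin{equation}
\D w=\zeta+\tfrac12\chi,\qquad \D\xi=-\partial_r\chi,\qquad
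(\D-\nabla^2)\psi=\frac{\alpha L(L-2)\,a_e}{2a^2r^4}\,\delta(u).
\label{three}
\end{equation}
On radial functions, $\nabla^2=\partial_r^2+(2/r)\partial_r-L/r^2$. The angular component of the momentum constraint is $(\partial_r\xi+4\zeta+\chi)'=0$, so $\zeta=-\frac14(\partial_r\xi+\chi)$. Eliminating $\zeta$ and $\xi$ gives
\begin{equation}
4w=Z+\partial_r^2\D^{-1}Z,\qquad Z\equiv\D^{-1}\chi .
\label{wZ}
\end{equation}
One scalar field thus determines the full strain, including its scalar and vector parts.

To solve for $\psi$, use the transform $\hat f(k)=\int_0^\infty r^2j_\ell(kr)f\,dr$, whose inverse is $f=\frac2\pi\int_0^\infty k^2j_\ell(kr)\hat f\,dk$. The wave equation becomes
\begin{equation}
(\D+k^2)\hat\psi=\frac{\alpha L(L-2)\,a_e}{2a^2\Delta^2}\,j_\ell(k\Delta),\qquad \hat\psi=\hat\psi'=0\ \text{ at }\Delta=0 .
\label{mode}
\end{equation}
No extra assumption about the origin is hidden here. In Fourier space the tensor part of Eq.~(\ref{decomp}) is a constant times $k^{-2}\hat\psi\,Y_{AB}(\hat k)$, and $\tau_{ij}$ has the same structure. So Eq.~(\ref{mode}) is the ordinary retarded equation for tensor modes.

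The key step is to split off a part of $\psi$ that lies entirely on the light cone. Let a subscript $b$ or $r$ denote the time at which the burst reaches that radius, so that $a_b=a(\eta_e+b)$. Define
\begin{equation}
F(\eta,b)=\int_{\eta_e+b}^\eta\frac{d\eta_1}{a_1^2},\qquad
U(\eta,b)=\int_{\eta_e+b}^\eta\frac{d\eta_1}{a_1^2}\int_{\eta_e+b}^{\eta_1}a_2^2\,d\eta_2 ,
\end{equation}
both zero for $b>\Delta$. At radius $r$ they satisfy
\begin{equation}
\D^{-1}\Theta(u)=U,\qquad \D^{-1}\delta(u)=a_r^2F,\qquad \D^{-1}\delta'(u)=\Theta(u)-2\Hc_ra_r^2F .
\label{inverses}
\end{equation}
Now set
\begin{equation}
v=\frac r{a_r}+\tfrac12La_eF(\eta,r),\qquad \psi_c=\frac\alpha{r^2}\,\D\left[v\,\Theta(u)\right].
\end{equation}
Since $\D v=0$ for $u>0$, the field $\psi_c$ is supported on $u=0$. With $j=j_\ell(k\Delta)$ and $J=\Delta j$, its transform is
\[
\hat\psi_c=\frac{\alpha}{a^2}\left[(aJ)'+\tfrac12La_e\,j\right].
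\]
This is $O(\Delta^\ell)$, so it has the required initial data. Eq.~(\ref{lambda}) and Bessel's equation $J''+k^2J=LJ/\Delta^2$ give
\begin{align}
a^2(\D+k^2)\frac{(aJ)'}{a^2}&=\left[\left(\frac L{\Delta^2}-2\lambda\right)aJ\right]',\\
a^2(\D+k^2)\frac{j}{a^2}&=\frac{(L-2)\,j}{\Delta^2}-2\left[\frac j\Delta+\Hc j\right]' .
\end{align}
Combining them, $(\D+k^2)\hat\psi_c$ equals the source in Eq.~(\ref{mode}) plus $\alpha a^{-2}[a^2q(\Delta)J]'$, where
\begin{equation}
q(b)=\frac{L\,(a_b-a_e-a_e\Hc_b\,b)}{a_b^2\,b^2}-\frac{2\lambda_b}{a_b}.
\label{q1}
\end{equation}

This remainder is proportional to the matter density. To see it, put $y(b)=a_e/a_b$. Eq.~(\ref{lambda}) gives $d^2y/db^2=2\lambda_ey^2$, and therefore $1-y+b\,dy/db=2\lambda_e\int_0^by^2\,\tilde b\,d\tilde b$. It follows that
\begin{equation}
q(b)=2\lambda_o(1+z)^2\,y\left[\frac L{b^2}\int_0^by^2\,\tilde b\,d\tilde b-y\right].
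\label{q2}
\end{equation}
Since $a^{-2}(a^2qJ)'=\D\int qJ\,d\eta$, the exact solution is $\psi=\psi_c-\alpha\D\Xi$. The echo field $\Xi$ is the retarded solution of
\begin{equation}
(\D-\nabla^2)\,\Xi=\frac{q(r)}r\,\Theta(u),\qquad\text{or}\qquad
(\D+k^2)\,\hat\Xi=\hat f\equiv\int_0^\Delta q(b)\,j_\ell(kb)\,b\,db .
\label{Xi}
\end{equation}
The homogeneous modes are known exactly for dust and $\Lambda$ \cite{modes}, so $\hat\Xi$ reduces to quadratures. We will not need their form.

It remains to insert $Z=\alpha(v\Theta-r^2\Xi)$ in Eq.~(\ref{wZ}). For the first term,
\begin{gather}
\partial_rv=\frac{1-r\Hc_r}{a_r}-\frac{La_e}{2a_r^2},\qquad
\partial_r^2v=\frac{2\lambda_rr-2\Hc_r}{a_r}+\frac{La_e\Hc_r}{a_r^2},\label{vrr}\\
\partial_r^2(v\Theta)=\Theta\,\partial_r^2v-\left[\partial_rv+\frac{1-r\Hc_r}{a_r}\right]\delta(u)+\frac r{a_r}\,\delta'(u).
\end{gather}
Apply Eq.~(\ref{inverses}) and then set $a_r=1$. The contribution to $4w/\alpha$ is $2r+(La_e-2)K+2\lambda_orU$, where
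\begin{equation}
K(\eta)=F(\eta,r)+H_o\,U(\eta,r).
\end{equation}
The function $K$ describes dust that has been kicked. It solves the linear growth equation $K''+\Hc K'=2\lambda K$ with $K=0$ and $K'=1$ at arrival. Indeed, $\Hc K'+2\lambda K$ is constant along solutions of that equation, which is therefore equivalent to $\D K=H_o$.

For the second term let $N=(-\nabla^2)^{-1}$, that is,
\begin{equation}
N[g](r)=\frac1{2\ell+1}\int_0^\infty\frac{r_<^\ell}{r_>^{\ell+1}}\,g(b)\,b^2\,db ,
\end{equation}
where $r_<$ and $r_>$ are the smaller and larger of $r$ and $b$. Eq.~(\ref{Xi}) gives $\D^{-1}\Xi=N[qU/r-\Xi]$. The contribution to $4w/\alpha$ is then $-(M+T)$, where, with $g(b)=q(b)U(\eta,b)$,
\begin{align}
M&=\partial_r^2\!\left(r^2N[g/r]\right)\nonumber\\
&=\frac{\ell(\ell-1)}{(2\ell+1)\,r^{\ell+1}}\int_0^rg\,b^{\ell+1}db+\frac{(\ell+1)(\ell+2)\,r^\ell}{2\ell+1}\int_r^\infty\frac{g}{b^{\ell}}\,db-r\,g(r),\label{M}\\
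T&=r^2\Xi-\partial_r^2\!\left(r^2N[\Xi]\right)=\frac{2r^2}\pi\int_0^\infty k^2\,\hat\Xi\;t_\ell(kr)\,dk,\label{T}
\end{align}
and $t_\ell(x)=j_\ell-x^{-2}\,d^2(x^2j_\ell)/dx^2$. Adding the two contributions gives the persistence for all $\ell\ge2$, all source redshifts and all times after arrival:
\begin{equation}
\boxed{\;P_\ell=1+\left[\frac{\ell(\ell+1)}{2(1+z)}-1\right]\frac{K}{r}+{\cal E}_\ell,\qquad
{\cal E}_\ell=\lambda_oU(\eta,r)-\frac{M+T}{2r}.\;}
\label{main}
\end{equation}
The three terms are the displacement, the drift that follows the kick, and the echo. By Eq.~(\ref{q2}), the echo vanishes identically when $\rho=0$.

Two limits check this formula. The sum $M+T$ is continuous, by the estimates below, and it vanishes for $u<0$ by causality. Hence $P_\ell=1$ just after arrival, and Eq.~(\ref{defP}) gives the known scaling of memory with $(1+z)/d_L$ \cite{TW16,BGYunes}. For $a\equiv1$ we have $z=0$ and $K=u$, which reproduces Eq.~(\ref{flat}), derived above in a different gauge.\\

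\noindent{\bf Persistence.}
In de Sitter space there is no echo, $r=z/H$, and $K=(1-a^{-2})/2H$. Therefore
\begin{equation}
P_\ell=1+\frac{(\ell-1)(\ell+2)-2z}{4z(1+z)}\left(1-\frac1{a^2}\right).
\label{dS}
\end{equation}
Hubble friction stops the drift, and the memory freezes. It is amplified when $z<\frac12(\ell-1)(\ell+2)$. The coefficient in Eq.~(\ref{dS}) is smallest for $\ell=2$ and $z=2+\sqrt6$, which gives the sharp bound
\begin{equation}
P_\ell>\sqrt6-\tfrac32=0.949\ldots
\end{equation}
for every multipole, redshift and time.

With matter present we must control the echo. In Eq.~(\ref{q2}) we have $0<y\le1$, so $y$ times the bracket lies between $-1$ and $y(L/2-y)\le L/2-1$. Hence
\begin{equation}
|q|\le(L-2)\lambda_*,\qquad \lambda_*\equiv\lambda_o(1+z)^2 .
\end{equation}
The two integrals in Eq.~(\ref{M}) have positive kernels, and for $g=1$ they sum to $r[1+6/(L-2)]$. Since $U(\eta,b)\le U(\eta,0)$, we obtain
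\begin{equation}
\frac{|M|}{2r}\le(L+1)\,\lambda_*\,U(\eta,0).
\end{equation}

To bound $T$, use the Bessel recurrences to write
\begin{gather}
t_\ell=(2-\beta_--\beta_+)\,j_\ell-\beta_-\,j_{\ell-2}-\beta_+\,j_{\ell+2},\\
\beta_-=\frac{(\ell+1)(\ell+2)}{(2\ell-1)(2\ell+1)},\qquad \beta_+=\frac{\ell(\ell-1)}{(2\ell+1)(2\ell+3)} .\nonumber
\end{gather}
For $m-n$ even, $\frac2\pi\int_0^\infty j_mj_n\,dx=\delta_{mn}/(2n+1)$. So
\begin{equation}
\frac2\pi\int_0^\infty t_\ell^2\,dx=\frac{(2-\beta_--\beta_+)^2}{2\ell+1}+\frac{\beta_-^2}{2\ell-3}+\frac{\beta_+^2}{2\ell+5}<1 .
\end{equation}
The sum is $0.90$ for $\ell=2$, and less than $\frac47+\frac{16}{147}+\frac1{176}$ for $\ell\ge3$. Because $\Hc\ge0$, Eq.~(\ref{Xi}) implies the energy inequality
\begin{equation}
\left(\hat\Xi'^2+k^2\hat\Xi^2\right)^{1/2}\le\int_{\eta_e}^\eta|\hat f|\,d\eta_1 .
\label{energy}
\end{equation}
Plancherel's theorem gives $\frac2\pi\int k^2\hat f^2dk=\int_0^\Delta q^2db$. Applying the Cauchy--Schwarz and Minkowski inequalities to Eq.~(\ref{T}), we find
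\begin{equation}
|T|\le r^{3/2}\int_0^\Delta\left(\int_0^{\Delta_1}q^2\,db\right)^{1/2}d\Delta_1\le\tfrac23(L-2)\,\lambda_*\,(r\Delta)^{3/2}.
\label{Tbound}
\end{equation}
Altogether,
\begin{equation}
|{\cal E}_\ell|\le\lambda_*\left[(L+2)\,U(\eta,0)+\tfrac13(L-2)\,r^{1/2}\Delta^{3/2}\right].
\end{equation}

Now let $\Lambda>0$, and evaluate $\Omega_m$ and $\Omega_\Lambda$ at arrival. Then $\lambda_o=\frac34\Omega_mH_o^2$ and $H\ge H_\infty=H_o\sqrt{\Omega_\Lambda}$. Using $d\eta=da/(a^2H)$, we have $U(\eta,0)\le(1+z)^2/6H_\infty^2$, $\Delta\le(1+z)/H_\infty$ and $r\le z/H_\infty$. So at all times
\begin{equation}
|{\cal E}_\ell|\le B_\ell\equiv\frac{\Omega_m}{\Omega_\Lambda}\,(1+z)^4\left[\frac{L+2}8+\frac{L-2}4\sqrt{\frac z{1+z}}\,\right].
\label{bound}
\end{equation}
The memory again freezes. Conformal time has a finite range, so $F$ and $U$ converge, and by Eq.~(\ref{energy}) so does each $\hat\Xi(k)$. The bounds above then give a limit $P_\ell(\infty)$ by dominated convergence.

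Since $H\le H_o$ after arrival and $H\ge H_o$ before it, $K(\infty)\ge1/2H_o$ and $r\le z/H_o$. For $z\le2$ the bracket in Eq.~(\ref{main}) is nonnegative, and so
\begin{equation}
P_\ell(\infty)\ge1+\frac{L-2-2z}{4z(1+z)}-B_\ell .
\label{lower}
\end{equation}
Take $\Omega_m=0.3$ and the merger at $z=0.2$ considered in Ref.~\cite{Caldwell}. Then $B_2<1.26$ and $B_4<4.08$, and
\begin{equation}
P_2(\infty)>3.4,\qquad P_4(\infty)>15 .
\end{equation}
The right side of Eq.~(\ref{lower}) decreases with $z$. At $z=0.3$ its middle term exceeds $0.36L$, while $B_\ell<0.31L$. Hence every multipole of every source with $z\le0.3$ ends up amplified. For nearby sources the amplification grows as $1/z$, while the echo stays bounded.

Finally, let $\Lambda=0$ and $a\propto\eta^2$. As $\eta\to\infty$, $F$ converges to a function $F_\infty(b)$, and $U/\eta^2\to1/10$ with $U\le\eta^2/10$. Eq.~(\ref{q2}) gives $q=O(b^{-2})$, so the first inequality in Eq.~(\ref{Tbound}) gives $T=O(\eta)$. Let $v_\infty$ be $v$ with $F$ replaced by $F_\infty$. Eqs.~(\ref{main}) and (\ref{vrr}) then give
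\begin{equation}
\lim_{\eta\to\infty}\frac{P_\ell}{\eta^2}=\frac1{20\,r}\,\partial_r^2\left(v_\infty-r^2N[q/r]\right).
\end{equation}
Direct substitution of Eqs.~(\ref{q1}) and (\ref{vrr}) shows that
\[
-\nabla^2\frac{v_\infty}{r^2}=\frac qr+\frac{L(L-2)\,a_eF_\infty}{2r^4}.
\]
The function $v_\infty/r^2$ decays at infinity and is less singular than $r^{-\ell-1}$ at the origin. We may therefore invert $\nabla^2$, which gives $v_\infty-r^2N[q/r]=\frac12L(L-2)a_e\,r^2N[F_\infty/r^4]$. Substituting $b=xr$ in the integral shows that $\partial_r^2(r^2N[F_\infty/r^4])=N[r^{-2}\partial_r^2F_\infty]$, and $\partial_r^2F_\infty=2\Hc_r/a_r^2$. Thus
\begin{equation}
\lim_{\eta\to\infty}\frac{P_\ell}{\eta^2}=\frac{L(L-2)}{20(2\ell+1)(1+z)\,r}\int_0^\infty\frac{r_<^\ell}{r_>^{\ell+1}}\,\frac{\Hc_b}{a_b^2}\,db>0 .
\label{EdS}
\end{equation}
For every multipole and redshift, the burst seeds the growing mode of the dust. At late times the memory has its original sign and grows in proportion to $a$, for as long as linear theory applies.

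These results have limits. Like Ref.~\cite{Caldwell}, we have described the primary waves by their effective stress-energy, and our test masses are free rather than bound in a galaxy. Eq.~(\ref{main}) holds at any redshift, but the bound (\ref{bound}) is useful in $\Lambda$CDM only for fairly near sources. We have not determined whether the memory of distant sources is finally enhanced or reduced there.

The inverse-time decay, then, belongs to the Lorenz gauge and is not seen by test masses. The burst both displaces them and sets them drifting. The drift continues in empty flat space, is ultimately amplified by dust, and is halted by a cosmological constant.

\end{document}
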